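\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Liouville theorems and optimal decay for D-solutions to the three-dimensional steady Navier--Stokes equations near a moving wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flows with finite Dirichlet integral in the three-dimensional half-space. First, we prove that such a flow is constant if its boundary velocity is a nonzero constant vector, of any direction. Second, we consider a body moving parallel to a wall at an arbitrary Reynolds number. The disturbance always has finite kinetic energy and is $O(|x|^{-3/2})$. We find the streamwise profile of the wake and show that the exponent is optimal. Third, we prove the energy equality and the Liouville theorem in every cylindrical domain whose walls slide along its axis. No smallness, symmetry or decay rate is assumed. The case of a wall at rest remains open.
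\end{abstract}

\section{Introduction and main results}

Let $\HH=\{x=(x',x_3)\in\R^3:x_3>0\}$. This paper concerns the steady Navier--Stokes equations
\begin{equation}\label{sns}
\begin{cases}
(u\cdot\na)u+\na p-\Delta u=0,\quad \dv u=0&\text{in }\HH,\\
u=b&\text{on }\p\HH,
\end{cases}
\end{equation}
where $b$ is a constant vector, under the condition
\begin{equation}\label{dirichlet}
\int_\HH|\na u|^2dx<\infty.
\end{equation}
A \emph{D-solution} is a solenoidal field $u\in H^1_{\rm loc}(\overline\HH)$ with trace $b$ that satisfies \eqref{dirichlet} and solves the momentum equation against all test fields in $C^\infty_{0,\sigma}(\HH)$, the smooth compactly supported solenoidal fields. If $b_3\ne0$, fluid is injected or withdrawn through the wall. If $b_3=0$, the wall slides in its own plane, as it does in the frame of a body moving parallel to it.

Condition \eqref{dirichlet} is what Leray's construction \cite{leray} provides for large data, and it gives no rate of convergence at infinity. For flow past a body with no wall, Babenko \cite{babenko} proved that every D-solution with limit $b\neq0$ is physically reasonable in the sense of Finn \cite{finn65}. In particular, $u-b=O(|x|^{-1})$. Galdi gave another proof, and the corresponding Liouville theorem holds in $\R^3$; see \cite[Chapter X]{galdi}. Heck, Kim and Kozono \cite{hkk} obtained $u-b\in L^4$ and the energy equality for forces in $\dot H^{-1}$. In this setting the disturbance caused by a towed body has infinite kinetic energy \cite{finn60}.

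Less is known in the presence of an unbounded no-slip wall. In two dimensions, Hillairet and Wittwer \cite{hw} and Boeckle and Wittwer \cite{bw} described the flows produced by small bodies or small forces. Recently Sun and Zhang \cite{sz} proved that every D-solution in the half-plane with constant boundary velocity $b\ne0$ is constant. They use three separate arguments, for outflow, inflow and tangential motion, which rely on the planar stream function and scalar vorticity.

In three dimensions, Guo, Wittwer and Zhou \cite{gwz12,gwz13} obtained existence and asymptotics near a sliding wall for small data. Tsai \cite{tsai} proved Liouville theorems in $\HH$ for $b=0$ under additional integrability conditions. To our knowledge, both the three-dimensional Liouville problem for $b\ne0$ and the analogue of Babenko's theorem near a wall have remained open. We settle these two problems.

The starting point is the transformation behind Ukai's solution formula \cite{ukai}. It turns the Oseen system in $\HH$ into two scalar Dirichlet problems, whatever the direction of $b$. Their Green function is dominated by the free one, and this allows us to apply Galdi's perturbation argument.

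\begin{theorem}\label{main1}
Let $b\in\R^3\setminus\{0\}$. Every D-solution to \eqref{sns} is identically equal to $b$.
\end{theorem}

Next let $b\ne0$ be tangential. After a rotation and a scaling, $b=e_1$. We impose the equations only outside a ball, which may contain bodies, forces or irregularities of the wall. A pointwise kernel estimate and an iteration give the following result.

\begin{theorem}\label{main2}
Let $(u,p)$ solve \eqref{sns} with $b=e_1$ in $\{x\in\HH:|x|>R_0\}$, and be smooth up to the flat part of the boundary. Suppose that $\na u$ is square integrable there, and that $u$ has zero flux through the hemispheres $\{x\in\HH:|x|=R\}$, $R>R_0$. Then $u-e_1$ is square integrable and
\begin{equation}\label{decay}
|u(x)-e_1|\le C|x|^{-3/2}\qquad\text{for }|x|\ge2R_0,
\end{equation}
with $C$ depending on the solution. Moreover, there is $\sigma\in\R$ such that, for all $\eta_2\in\R$ and $\eta_3>0$,
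\begin{equation}\label{profile}
\lim_{t\to+\infty}t^{3/2}\big(u_1(t,\sqrt t\,\eta_2,\sqrt t\,\eta_3)-1\big)
=\frac{\sigma}{4\pi}\,\eta_3\,e^{-(\eta_2^2+\eta_3^2)/4}.
\end{equation}
There are solutions with $\sigma\ne0$, so the exponent in \eqref{decay} is optimal.
\end{theorem}

The flux condition is automatic for impermeable bodies. The smoothness assumption holds for weak solutions by the usual regularity theory \cite{galdi}.

For tangential motion, the Liouville property does not depend on the wall being flat. Let $\Sigma\subset\R^2$ be any open set, and let $\Omega=\R\times\Sigma$. Denote by $V(\Omega)\subset L^6$ the completion of $C^\infty_{0,\sigma}(\Omega)$ in the norm $\|\na\cdot\|_2$.

\begin{theorem}\label{main3}
Let $\beta\ne0$ and $f\in V(\Omega)'$. Suppose that $v\in V(\Omega)$ satisfies
\begin{equation}\label{cyl}
\int_\Omega\big(\na v:\na\varphi+\beta\,\p_1v\cdot\varphi+(v\cdot\na)v\cdot\varphi\big)dx=\langle f,\varphi\rangle
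\qquad\text{for all }\varphi\in C^\infty_{0,\sigma}(\Omega).
\end{equation}
Then $v\in L^4(\Omega)$ and $\|\na v\|_2^2=\langle f,v\rangle$. In particular, $v=0$ if $f=0$.
\end{theorem}

Thus the unforced evolution equations have no nonzero travelling wave $v(x-cte_1)$ with $c\ne0$ and $v\in V(\Omega)$. This covers wedges of any angle and the exterior of any cylinder. All three proofs need a nonzero drift, and we make no claim about $b=0$.

Section \ref{prelim} contains a decay lemma and the linear theory. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}, respectively.

\section{Preliminary}\label{prelim}

Functions on $\HH$ are extended by zero to $\R^3$, and $\|\cdot\|_q$ is the $L^q$ norm. Put
\[
D=\{\phi\in L^6(\R^3):\na\phi\in L^2,\ \phi=0\text{ for }x_3<0\},\qquad
V=\{v\in D^3:\dv v=0\},
\]
and $L=-\Delta+b\cdot\na$. If $u$ is a D-solution to \eqref{sns}, then $u-b\in V$ by the Hardy and Sobolev inequalities. Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and set
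\[
\chi_R=\chi(\cdot/R),\qquad A_R=\{x\in\HH:R<|x|<2R\}.
\]
We use three standard facts. See \cite[Chapter III]{galdi} for the first two and \cite[Chapter 1]{grafakos} for the third.
\begin{itemize}
\item[(F1)] $C^\infty_{0,\sigma}(\HH)$ is $H^1$-dense in the solenoidal fields of $H^1_0(\HH)^3$.
\item[(F2)] There is a linear operator $\mathcal B_R$ (Bogovskii's operator) with the following properties. If $g\in L^q(A_R)$ has mean zero and $1<q<\infty$, then $\mathcal B_Rg\in W_0^{1,q}(A_R)^3$, $\dv\mathcal B_Rg=g$, and $\|\na\mathcal B_Rg\|_q\le C_q\|g\|_q$ uniformly in $R$. If also $g\in H^1_0(A_R)$, then $\mathcal B_Rg\in H^2_0(A_R)^3$.
\item[(F3)] Convolution with a function in $L^{2,\infty}(\R^3)$ is bounded from $L^q$ to $L^s$ when $1<q<2$ and $1/s=1/q-1/2$.
\end{itemize}

\subsection{A decay lemma}

The following type of iteration is familiar from the exterior problem \cite{babenko,galdi}.

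\begin{lemma}\label{iteration}
Let $M(R)\ge0$ be finite and nonincreasing for large $R$. Suppose that
\[
M(2R)\le AR^{-a}+\delta(R)M(R)
\]
for large $R$, where $a>0$ and $\delta(R)\to0$. Then $M(R)=O(R^{-a})$.
\end{lemma}

\begin{proof}
Choose $R_1$ large, with $\delta\le2^{-a-1}$ on $[R_1,\infty)$. The numbers $N_n=(2^nR_1)^aM(2^nR_1)$ satisfy $N_{n+1}\le2^aA+N_n/2$, so they are bounded. Monotonicity gives the bound at the other radii.
\end{proof}

\subsection{Singular integral operators and Ukai's transformation}

Write the Fourier variable as $(\xi,\xi_3)$, with $\xi=(\xi_1,\xi_2)$ and $\ka=|\xi|$. Let $S_1,S_2,U$ be the multipliers with symbols
\[
\frac{i\xi_1}{\ka},\qquad\frac{i\xi_2}{\ka},\qquad\frac{\ka}{\ka+i\xi_3}.
\]
A hat will denote the Fourier transform in $x'$ alone. Then
\begin{equation}\label{U}
\widehat{U\phi}(\xi,z)=\int_{-\infty}^z\ka e^{-\ka(z-s)}\hat\phi(\xi,s)\,ds.
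\end{equation}
These operators are taken from \cite{ukai}. We collect them in the matrix
\begin{equation}\label{X}
X=\begin{pmatrix}S_2&S_1(I-U)\\-S_1&S_2(I-U)\\0&U\end{pmatrix},
\end{equation}
and denote its adjoint by $X^*$.

\begin{lemma}\label{ukai}
The operators $X$ and $X^*$ are bounded on $L^q(\R^3)$, $1<q<\infty$, and commute with derivatives. If $\phi\in H^1_0(\HH)^2$, then $X\phi\in H^1_0(\HH)^3$ and $\dv X\phi=0$. If $v\in V$, then $X^*v\in D^2$ and $XX^*v=v$.
\end{lemma}

\begin{proof}
The $S_j$ are Riesz transforms in $x'$. If $R_j$ are the Riesz transforms of $\R^3$, with symbols $i\xi_j(\ka^2+\xi_3^2)^{-1/2}$, then
\[
U=-R_1^2-R_2^2+R_3(R_1S_1+R_2S_2).
\]
This proves the first assertion. The columns of the symbol of $X$ are
\[
\frac1\ka(i\xi_2,-i\xi_1,0),\qquad
\frac1{\ka+i\xi_3}\Big(-\frac{\xi_1\xi_3}\ka,-\frac{\xi_2\xi_3}\ka,\ka\Big).
\]
They form an orthonormal basis of the orthogonal complement of $(\xi,\xi_3)$ in $\mathbb C^3$. Hence $\dv X\phi=0$, and $XX^*v=v$ for $v\in V$. Identities of this kind on $V$ follow by applying Plancherel's theorem to the gradients.

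By \eqref{U}, $X$ preserves the property of vanishing for $x_3<0$. Thus $X\phi\in H^1_0(\HH)^3$. Finally, using $\dv v=0$ in the symbol of $X^*$, we get
\[
X^*v=(S_1v_2-S_2v_1,\ v_3-S_1v_1-S_2v_2).
\]
Only horizontal operators occur here, so $X^*v$ also vanishes for $x_3<0$.
\end{proof}

\subsection{The Oseen system in the half-space}

Let $b\ne0$ and $Y(x)=e^{-|b||x|/2}/(4\pi|x|)$. Since $L=e^{b\cdot x/2}(-\Delta+|b|^2/4)e^{-b\cdot x/2}$, the scalar Dirichlet Green function of $L$ in $\HH$ is
\[
G(x,y)=e^{b\cdot(x-y)/2}\big(Y(x-y)-Y(x-y^*)\big),\qquad y^*=(y',-y_3).
\]
Set $\G h(x)=\int_\HH G(x,y)h(y)\,dy$ for $x\in\HH$, and $\T=X\G X^*$.

\begin{lemma}\label{oseen}
If $1<q<2$ and $1/s=1/q-1/2$, then
\begin{equation}\label{Lq}
\|\T f\|_s\le C(q,b)\|f\|_q.
\end{equation}
If $f\in L^{3/2}(\HH)^3$ and $v\in V$ is a weak solution of $Lv+\na p=f$ in $\HH$, then $v=\T f$.
\end{lemma}

\begin{proof}
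By scaling we may take $|b|=1$. We have $0\le G(x,y)\le E(x-y)$, where
\[
E(x)=\frac{e^{-\rho(1-\cos\theta)/2}}{4\pi\rho}
\]
in spherical coordinates about $b$. For $t>0$,
\[
|\{E>t\}|\le4\pi\int_0^{1/(4\pi t)}\rho\log\frac1{4\pi t\rho}\,d\rho=Ct^{-2}.
\]
Thus $\G$ is bounded from $L^q$ to $L^s$ by (F3), and Lemma \ref{ukai} gives \eqref{Lq}.

For the second assertion, (F1) allows us to test the equation with $X\phi$, where $\phi\in C_0^\infty(\HH)^2$. It follows that $\psi=X^*v\in D^2$ solves $L\psi=h$ in $\HH$, with $h=X^*f\in L^{3/2}$.

Approximate $h|_\HH$ in $L^{3/2}$ by functions in $C_0^\infty(\HH)$. The bound for $\G$ and Caccioppoli's inequality show that $\G h\in L^6\cap H^1_{\rm loc}(\overline\HH)$ solves the same equation and has zero trace. Each component of $\psi-\G h$ is therefore an $L^6$ solution of the homogeneous scalar Dirichlet problem. Local elliptic estimates show that it is continuous up to the wall and tends to zero at infinity. By the maximum principle it vanishes. Hence $v=X\psi=\T f$.
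\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec1}

\subsection{Improved integrability}

We allow a force, for later use, and consider weak solutions of
\begin{equation}\label{forced}
Lv+(v\cdot\na)v+\na p=f\quad\text{in }\HH,\qquad v\in V.
\end{equation}
The next argument is Galdi's \cite[Chapter X]{galdi}, with Lemma \ref{oseen} in place of the whole-space estimates.

\begin{lemma}\label{integrability}
Let $b\neq0$, and let $f\in L^{3/2}$ have bounded support. Every solution of \eqref{forced} belongs to $L^s$ for $2<s\le6$. If $f\in L^2$ and $v$ is bounded on bounded sets, this holds for $2<s<\infty$.
\end{lemma}

\begin{proof}
Fix $s$ and put $1/q=1/s+1/2$. Define
\[
h=f-\mathbf 1_{B_R}(v\cdot\na)v,\qquad
\mathcal Aw=\T\big(\mathbf 1_{\R^3\setminus B_R}(w\cdot\na)v\big).
\]
Since $(v\cdot\na)v\in L^{3/2}$, Lemma \ref{oseen} gives $(I+\mathcal A)v=\T h$. Under either set of hypotheses, $h$ has bounded support and lies in $L^q\cap L^{3/2}$. So $\T h\in L^s\cap L^6$.

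By \eqref{Lq} and H\"older's inequality, the norms of $\mathcal A$ on $L^s$ and on $L^6$ are at most $C\|\na v\|_{L^2(|x|>R)}$. Choose $R$ so that both are less than $1/2$. Then $\sum_{n\ge0}(-\mathcal A)^n\T h$ converges in $L^s\cap L^6$. Its sum equals $v$, because $I+\mathcal A$ is injective on $L^6$.
\end{proof}

\subsection{The energy identity}

\begin{proof}[Proof of Theorem \ref{main1}]
The field $v=u-b$ solves \eqref{forced} with $f=0$. By Lemma \ref{integrability}, $v\in L^3$. Put
\[
c_R=\mathcal B_R(v\cdot\na\chi_R),\qquad\varphi_R=\chi_Rv-c_R.
\]
Here $v\cdot\na\chi_R=\dv(\chi_Rv)$ has mean zero. By (F2) and the inequalities of H\"older and Poincar\'e,
\[
\|\na c_R\|_2\le\frac CR\|v\|_{L^2(A_R)}\le C\|v\|_{L^6(A_R)},\qquad
\|c_R\|_3\le C\|v\|_{L^3(A_R)}.
\]
Thus $\na\varphi_R\to\na v$ in $L^2$ and $\varphi_R\to v$ in $L^3$ as $R\to\infty$.

By (F1), we may test the equation with $\varphi_R$. The viscous term tends to $\|\na v\|_2^2$. The drift term satisfies
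\begin{align*}
\Big|\int(b\cdot\na)v\cdot\varphi_R\Big|
&=\Big|-\frac12\int|v|^2\,b\cdot\na\chi_R+\int v\cdot(b\cdot\na)c_R\Big|\\
&\le\frac CR\|v\|_{L^2(A_R)}^2\le C\|v\|_{L^3(A_R)}^2\longrightarrow0.
\end{align*}
Since $(v\cdot\na)v\in L^{3/2}$, the nonlinear term tends to
\[
\int(v\cdot\na)v\cdot v=-\frac12\lim_{R\to\infty}\int|v|^2\,v\cdot\na\chi_R=0.
\]
Hence $\na v=0$, and $u\equiv b$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec2}

In this section $b=e_1$. The gain over the exterior problem has a simple origin. By integrating toward the wall, any force with bounded support can be written in $\HH$ as the divergence of a tensor with bounded support. We therefore estimate the kernel of $\T\dv$. For vector fields $F_1,F_2,F_3$ we write $F=(F_1,F_2,F_3)$ and $\dv F=\sum_j\p_jF_j$, with derivatives taken in $\HH$.

\subsection{Estimates for the kernel}

For $\xi\ne0$ let $\la=(\ka^2+i\xi_1)^{1/2}$ be the principal root, so that
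\[
\operatorname{Re}\la\ge|\la|/\sqrt2\ge\ka/\sqrt2.
\]
After the Fourier transform in $x'$, the operator $L$ becomes $\la^2-\p_z^2$. Its Dirichlet Green function on $(0,\infty)$ is
\[
g(\xi;z,s)=\frac{e^{-\la|z-s|}-e^{-\la(z+s)}}{2\la}.
\]
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the integral operators on $(0,\infty)$ with kernels $i\xi_1g$, $i\xi_2g$ and $-\p_sg$. We use the same letters for the kernels. Formulas \eqref{U} and \eqref{X} define an operator $X(\xi)$ on functions of $z>0$. Let $m_j(\xi;z,s)$ be the matrix kernel of $X(\xi)\Gamma_jX(\xi)^*$. For $x_3\ne y_3$, put
\begin{equation}\label{K}
K_j(x,y)=\frac1{4\pi^2}\int_{\R^2}e^{i(x'-y')\cdot\xi}\,m_j(\xi;x_3,y_3)\,d\xi.
\end{equation}

\begin{lemma}\label{kernel}
We have $|K_j(x,y)|\le Ck(x-y)$, where
\[
k(x)=\begin{cases}|x|^{-2},&|x|\le1,\\ (|x_1|^{3/2}+x_2^2+x_3^2)^{-1},&|x|>1.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\mu=\min(\ka,|\la|^2)$. We first show that, for all integers $\alpha,\gamma\ge0$,
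\begin{equation}\label{symbol}
|\p_{\xi_1}^\alpha\p_{\xi_2}^\gamma m_j(\xi;z,s)|\le C_{\alpha\gamma}\,\mu^{-\alpha}\ka^{-\gamma}e^{-\ka|z-s|/4}.
\end{equation}
The polynomial $\la^2$ satisfies $|\p_{\xi_1}^\alpha\p_{\xi_2}^\gamma\la^2|\le C|\la|^2\mu^{-\alpha}\ka^{-\gamma}$. By the chain rule,
\[
|\p_{\xi_1}^\alpha\p_{\xi_2}^\gamma\la^{\pm1}|\le C|\la|^{\pm1}\mu^{-\alpha}\ka^{-\gamma},\qquad
|\p_{\xi_1}^\alpha\p_{\xi_2}^\gamma e^{-\la t}|\le C\mu^{-\alpha}\ka^{-\gamma}e^{-\ka t/2}\quad(t\ge0).
\]
Since $\ka\le|\la|$, the kernels $\Gamma_j$ satisfy \eqref{symbol}. Multiplication by $i\xi_l/\ka$ preserves these bounds. So does composition with $U$ or $U^*$. Indeed, the $n$th derivatives in $\xi$ of their kernels are bounded by $C\ka^{1-n}e^{-\ka|z-s|/2}$, and
\[
\int_\R\ka e^{-\ka|z-t|/2}e^{-\ka|t-s|/4}\,dt\le8e^{-\ka|z-s|/4}.
\]
This proves \eqref{symbol}. In particular, \eqref{K} converges absolutely.

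Write $d=x-y$. We shall use the inequality
\[
\sum_{n\in\mathbb Z}2^{an}(1+2^nt)^{-3}\le C_at^{-a}\qquad(t>0,\ 0<a<3).
\]
Split \eqref{K} by a smooth dyadic partition into the regions $\ka\sim2^n$. Three integrations by parts in $\xi_2$ bound the $n$th piece by $C2^{2n}(1+2^n(|d_2|+|d_3|))^{-3}$. Therefore
\begin{equation}\label{transverse}
|K_j|\le C(|d_2|+|d_3|)^{-2}.
\end{equation}

For the remaining direction, write $K_j=K_j^{\rm high}+K_j^{\rm low}$ by a smooth partition subordinate to $\{\ka>1\}$ and $\{\ka<2\}$. In the first region $\mu=\ka$. The same argument in the variable $\xi_1$ gives
\begin{equation}\label{high}
|K_j^{\rm high}|\le C|d_1|^{-2}.
\end{equation}
In the second region $\mu$ is comparable to $\varrho=(\xi_1^2+\xi_2^4)^{1/2}$. The set $\varrho\sim r$ has measure $O(r^{3/2})$. After three integrations by parts in $\xi_1$, the piece of $K_j^{\rm low}$ smoothly localized to this set is bounded by
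\begin{equation}\label{piece}
Cr^{3/2}(1+r|d_1|)^{-3}.
\end{equation}
Summing over dyadic $r$ gives $|K_j^{\rm low}|\le C|d_1|^{-3/2}$. Together with \eqref{transverse} and \eqref{high}, this proves the lemma.
\end{proof}

Direct calculation shows that
\begin{equation}\label{kLp}
k\mathbf 1_{B_1}\in L^1\cap L^{4/3},\qquad k\mathbf 1_{\R^3\setminus B_1}\in L^{9/5},\qquad k(x)\le C|x|^{-3/2}\ \text{ for }|x|>1.
\end{equation}

\begin{lemma}\label{representation}
Suppose that $F^n\in C_0^\infty(\overline\HH)$, and that $F^n\to F$ and $\dv F^n\to\dv F$ in $L^{3/2}(\HH)$. Then
\begin{equation}\label{rep}
\T\dv F(x)=\sum_{j=1}^3\int_\HH K_j(x,y)F_j(y)\,dy\qquad\text{for a.e. }x\in\HH.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Lq}, \eqref{kLp} and Young's inequality, it suffices to treat $F\in C_0^\infty(\overline\HH)$. The operator
\[
U(\xi)^*\phi(z)=\int_0^\infty\ka e^{-\ka t}\phi(z+t)\,dt
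\]
commutes with $\p_z$ on $(0,\infty)$. Hence $h=X^*\dv F$ satisfies, for $z>0$,
\[
\hat h=i\xi_1X(\xi)^*\hat F_1+i\xi_2X(\xi)^*\hat F_2+\p_z\big(X(\xi)^*\hat F_3\big).
\]
This function is bounded, decays rapidly in $\xi$ and vanishes for large $z$. Also $|g|\le s\,e^{-\operatorname{Re}\la\,|z-s|}$ and $|\p_zg|\le e^{-\operatorname{Re}\la\,|z-s|}$, and $1/|\la|$ is locally integrable in $\xi$. It follows that $\int_0^\infty g\hat h\,ds$ is the transform of a function in $H^1_0(\HH)^2$ solving $L\psi=h$. By the scalar uniqueness argument in Lemma \ref{oseen}, that function is $\G h$.

As $g=0$ at $s=0$, integration by parts gives $\widehat{\G h}=\sum_j\Gamma_jX(\xi)^*\hat F_j$. Applying $X(\xi)$ and inverting the Fourier transform yields \eqref{rep}.
\end{proof}

\subsection{Decay and the wake profile}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1. Reduction to a forced problem.} Let $v=u-e_1$ and $\zeta=1-\chi_{2R_0}$. The function $v\cdot\na\zeta$ belongs to $H^1_0(A_{2R_0})$. It has mean zero by the flux condition. Set
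\[
w=\zeta v-\mathcal B_{2R_0}(v\cdot\na\zeta).
\]
Then $w\in V\cap H^2_{\rm loc}(\overline\HH)$, and $w=v$ for $|x|\ge4R_0$. With the pressure $\zeta p$, the field $w$ solves \eqref{forced} for some $f\in L^2$ supported in $\overline{B_{4R_0}}$. By Lemma \ref{integrability}, $w\in L^s$ for $2<s<\infty$.

Define
\[
F_1=-w_1w,\qquad F_2=-w_2w,\qquad F_3=-w_3w-\int_{x_3}^\infty f(x',s)\,ds.
\]
Then $\dv F=f-(w\cdot\na)w$ in $\HH$. The integral term is in $L^2(\HH)$ and vanishes for $|x|>4R_0$. The products $w_jw$ lie in $W^{1,3/2}(\HH)$. Approximating these products and $f$ by smooth functions, we see that Lemma \ref{representation} applies. Together with Lemmas \ref{oseen} and \ref{kernel}, it gives
\begin{equation}\label{wrep}
w(x)=\sum_{j=1}^3\int_\HH K_j(x,y)F_j(y)\,dy,\qquad|w|\le Ck*|F|.
\end{equation}

\textbf{Step 2. Finite energy.} By \eqref{kLp}, \eqref{wrep} and Young's inequality,
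\begin{equation}\label{L2}
\|w\|_2\le C\big(\|F\|_2+\|F\|_{18/17}\big)\le C\big(\|f\|_2+\|w\|_4^2+\|w\|_{36/17}^2\big)<\infty.
\end{equation}
Consequently $F\in L^1$. Moreover, $|w|^2\in L^4\cap L^{9/4}$. These exponents are conjugate to $4/3$ and $9/5$, so $k*|w|^2$ tends to zero at infinity. The contribution of $f$ to \eqref{wrep} does too. Therefore
\[
M(R):=\sup_{|x|\ge R}|w(x)|\longrightarrow0\qquad\text{as }R\to\infty.
\]

\textbf{Step 3. Iteration.} Let $R$ be large and $|x|\ge2R$. The region $|y|<|x|/2$ contributes at most $C|x|^{-3/2}\|F\|_1$ to \eqref{wrep}. In the region $|y|\ge|x|/2$ we have $|F|\le C|w|^2$. For every $\ell>0$, its contribution is at most
\[
C\Big(M(R)^2+\ell^{3/2}M(R)^2+\ell^{-3/2}\|w\|_{L^2(|y|>R)}^2\Big).
\]
Optimizing in $\ell$, we obtain
\begin{equation}\label{far}
\int_{|y|\ge|x|/2}k(x-y)|F(y)|\,dy\le\delta(R)M(R),
\end{equation}
where $\delta(R)=C\big(M(R)+\|w\|_{L^2(|y|>R)}\big)\to0$. Thus
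\[
M(2R)\le CR^{-3/2}+C\delta(R)M(R),
\]
and Lemma \ref{iteration} proves \eqref{decay}.

\textbf{Step 4. The profile.} Let $x^t=(t,\sqrt t\,\eta_2,\sqrt t\,\eta_3)$ and $P=(4\pi)^{-1}\eta_3e^{-(\eta_2^2+\eta_3^2)/4}$. We claim that, for fixed $y\in\HH$, the entries in the first row of $K_j$ satisfy
\begin{equation}\label{limitK}
\lim_{t\to\infty}t^{3/2}\big(K_j(x^t,y)\big)_{1l}=-P\,\delta_{j3}\delta_{l1}.
\end{equation}

By \eqref{high}, the high frequencies contribute $O(t^{-1/2})$. In the low frequency part substitute $\xi=(\tau_1/t,\tau_2/\sqrt t)$. The Jacobian cancels the factor $t^{3/2}$. For fixed $\tau$ with $\tau_2\ne0$,
\[
\xi_1/\ka\to0,\qquad\sqrt t\,\la\to\la_0:=(\tau_2^2+i\tau_1)^{1/2}.
\]
From \eqref{X} and the composition bounds in Lemma \ref{kernel},
\[
(m_j)_{1l}=\frac{\xi_2^2}{\ka^2}\,\Gamma_j\,\delta_{l1}+O\Big(\frac{|\xi_1|}\ka\Big).
\]
For $z>s$ we have $g=e^{-\la z}\sinh(\la s)/\la$. At $z=\sqrt t\,\eta_3$ and $s=y_3$, it follows that $\Gamma_1,\Gamma_2\to0$ and $\Gamma_3\to-e^{-\la_0\eta_3}$.

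Split the integral smoothly into the regions $(\tau_1^2+\tau_2^4)^{1/2}\sim2^n$. On each region we may use bounded convergence. By \eqref{piece} with $r=2^n/t$, the $n$th term is bounded by $C2^{3n/2}(1+2^n)^{-3}$, uniformly for $t\ge2|y_1|$. This bound is summable over $n\in\mathbb Z$. Hence the limit in \eqref{limitK} equals
\[
-\frac{\delta_{j3}\delta_{l1}}{4\pi^2}\int_{\R^2}e^{i(\tau_1+\tau_2\eta_2)}e^{-\la_0\eta_3}\,d\tau.
\]
The heat kernel $\mathbf 1_{\{x_1>0\}}(4\pi x_1)^{-1}e^{-(x_2^2+x_3^2)/(4x_1)}$ has horizontal transform $e^{-\la_0|x_3|}/(2\la_0)$. Applying $-2\p_3$ to it at $(1,\eta_2,\eta_3)$ proves \eqref{limitK}.

Return to \eqref{wrep}. By \eqref{far} and \eqref{decay}, the region $|y|\ge|x^t|/2$ contributes $o(t^{-3/2})$. On its complement, $t^{3/2}|K_j(x^t,y)|\le C$. Since $F\in L^1$, dominated convergence gives \eqref{profile}, with
\begin{equation}\label{sigma}
\sigma=-\int_\HH F_3\cdot e_1\,dx=\int_\HH(x_3f_1+w_1w_3)\,dx.
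\end{equation}

\textbf{Step 5. Optimality.} Take $f^0\in C_0^\infty(\HH)^3$ with $\int x_3f^0_1\,dx=1$, and let $f=\e f^0$. Leray's method gives a solution $w\in V$ of \eqref{forced} with $\|\na w\|_2\le C\e$. It is smooth, and $e_1+w$ satisfies the hypotheses of the theorem. Steps 1--4 apply directly to $w$ and $f$, without the cut-off.

For $s=4$ and $s=36/17$, the norm $\|w\|_s$ is finite, and Lemma \ref{oseen} gives
\[
\|w\|_s\le C\e+C\|\na w\|_2\|w\|_s.
\]
For small $\e$ it follows that $\|w\|_s\le C\e$, and then $\|w\|_2\le C\e$ by \eqref{L2}. So \eqref{sigma} yields $\sigma=\e+O(\e^2)\ne0$.
\end{proof}

\begin{remark}
Let $u$ be a D-solution in $\HH$ outside a smooth compact body that does not touch the wall. Suppose that $u=0$ on the body and $u=e_1$ on the wall. Theorem \ref{main2} gives $u-e_1\in L^3$. The cut-off argument of Section \ref{sec1} then leaves only the boundary term on the body. Hence the energy equality holds at every Reynolds number: $\int|\na u|^2dx$ equals the $e_1$-component of the force exerted on the body.
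\end{remark}

\section{Proof of Theorem \ref{main3}}\label{sec3}

For a general cross-section there is no formula like \eqref{X}. We regard $x_1$ as a time variable and test the equation with a regularized Hilbert transform of $v$ in $x_1$. For linear parabolic equations, this use of the Hilbert transform goes back to Kaplan \cite{kaplan}.

Let $D_1=-i\p_1$, and let $L^a_1L^c_\perp$ denote $L^a(\R_{x_1};L^c(\R^2))$. We need three inequalities on $\R^3$:
\begin{align}
\|w\|_{L^2_1L^4_\perp}^2&\le C\|w\|_2\|\na w\|_2,\label{i1}\\
\|w\|_{L^\infty_1L^4_\perp}^2&\le C\|\p_1w\|_2\|\na w\|_2,\label{i2}\\
\|w\|_4^2&\le C\big\||D_1|^{1/2}w\big\|_2\|\na w\|_2.\label{i3}
\end{align}
Each starts from the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ on the cross-sections. The first is Ladyzhenskaya's inequality integrated in $x_1$. For the second, integrate the $x_1$-derivative of the squared $\dot H^{1/2}(\R^2)$ norm. For the third, use also $\dot H^{1/4}(\R;L^2)\subset L^4(\R;L^2)$ and the Cauchy--Schwarz inequality in frequency. By density, \eqref{i1} and \eqref{i3} hold in $H^1$, and \eqref{i2} holds whenever $w\in L^6$ and $\na w\in L^2$.

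\begin{proof}[Proof of Theorem \ref{main3}]
\textbf{Step 1. Admissible test fields.} Extend $v$ by zero. Let $W\subset V(\Omega)$ be the closure of $C^\infty_{0,\sigma}(\Omega)$ in $H^1(\R^3)$. Since $\p_1v\in L^2$ and $(v\cdot\na)v\in L^{3/2}$, identity \eqref{cyl} holds for all $\varphi\in W$.

The closed subspace $W$ is invariant under translations in $x_1$. By the spectral theorem, it is invariant under every bounded multiplier $m(D_1)$ that preserves real functions. Approximating $v$ in $V(\Omega)$ shows that $v-v(\cdot-he_1)\in W$, with $H^1$ norm at most $(2+|h|)\|\na v\|_2$. Therefore
\[
\frac{iD_1}{1+iD_1}\,v=\int_0^\infty e^{-h}\big(v-v(\cdot-he_1)\big)\,dh\in W.
\]
It follows that $m(D_1)v\in W$ for every such multiplier with $|m(\xi_1)|\le C\min(1,|\xi_1|)$.

\textbf{Step 2. A uniform estimate.} For $\e>0$, define
\[
v^h=\mathbf 1_{\{|D_1|>\e\}}v,\qquad v^l=v-v^h,\qquad
\varphi=i\operatorname{sgn}(D_1)\min(1,|D_1|/\e)\,v.
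\]
Both $v^h$ and $\varphi$ belong to $W$. Put
\[
d=\|\na v\|_2,\qquad N_\e^2=\big\||D_1|^{1/2}v^h\big\|_2^2+\e^{-1}\|\p_1v^l\|_2^2.
\]
Note that $N_\e^2\le d^2/\e<\infty$. By Plancherel's theorem,
\[
\int\na v:\na\varphi=0,\qquad\int\p_1v\cdot\varphi=N_\e^2,\qquad
\|\varphi\|_2\le\e^{-1/2}N_\e,\qquad\big\||D_1|^{1/2}\varphi\big\|_2\le N_\e.
\]
The gradients of $v^h$, $v^l$ and $\varphi$ have $L^2$ norm at most $d$. So \eqref{i1}--\eqref{i3} give
\begin{gather}
\|v^h\|_4^2+\|\varphi\|_4^2\le CN_\e d,\label{L4}\\
\|v^l\|_{L^\infty_1L^4_\perp}^2\le C\e^{1/2}N_\e d,\qquad
\|\varphi\|_{L^2_1L^4_\perp}^2\le C\e^{-1/2}N_\e d.\notag
\end{gather}
The powers of $\e$ cancel in the nonlinear term:
\[
\Big|\int(v\cdot\na)v\cdot\varphi\Big|
\le d\,\Big(\|v^h\|_4\|\varphi\|_4+\|v^l\|_{L^\infty_1L^4_\perp}\|\varphi\|_{L^2_1L^4_\perp}\Big)\le CN_\e d^2.
\]
Testing \eqref{cyl} with $\varphi$, we obtain
\[
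|\beta|N_\e^2\le CN_\e d^2+\|f\|_{V(\Omega)'}\,d.
\]
Hence $N_\e$ is bounded independently of $\e$.

\textbf{Step 3. Passage to the limit.} As $\e\to0$, we have $v^h\to v$ in $V(\Omega)$. By \eqref{L4}, $v\in L^4$ and $v^h\rightharpoonup v$ in $L^4$. Test \eqref{cyl} with $v^h$. The drift term vanishes, so
\[
\|\na v^h\|_2^2+\int(v\cdot\na)v\cdot v^h=\langle f,v^h\rangle.
\]
Now $(v\cdot\na)v\in L^{4/3}$, and the integral tends to $\int(v\cdot\na)v\cdot v$. This limit is zero, because
\[
\Big|\int\chi_R(v\cdot\na)v\cdot v\Big|=\frac12\Big|\int|v|^2\,v\cdot\na\chi_R\Big|\le CR^{-1/4}\|v\|_4^3.
\]
Thus $\|\na v\|_2^2=\langle f,v\rangle$.
\end{proof}

\begin{remark}
Taking $\Sigma$ to be a half-plane gives a second proof of the tangential case of Theorem \ref{main1}. The bound for $N_\e$ degenerates as $\beta\to0$, as does the constant in \eqref{Lq} as $b\to0$. Neither argument reaches the wall at rest.
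\end{remark}

\end{document}
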